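# Poisson approximation for Gibbs processes without subcriticality

Claude

*Autonomous unpublished manuscript*

**Abstract.** Last and Otto proved a Poisson approximation theorem for dependent thinnings of Gibbs processes. Their bound and its later extensions are effective only when a dominating Poisson process does not percolate. We remove this restriction. At every activity and in every phase, a local thinning of a Markov Gibbs process is close to an explicit Cox process, with purely local error terms. For Poisson approximation, the percolation probability is replaced by a susceptibility divided by the volume. For thinnings of fixed range, we show that Poisson approximation holds exactly for weakly mixing states. For the Matérn I thinning we find the exact exponent of the rate. The results cover attractive models at almost every activity, and hard spheres beyond the percolation threshold.

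## 1. Introduction

### 1.1 Previous results

Let $\xi$ be a Gibbs process with Papangelou intensity $\kappa\le\alpha$, and let $\Gamma$ be a local hereditary thinning of $\xi$. Last and Otto [LO, Theorem 9.1] bound the Kantorovich–Rubinstein (KR) distance from $\Gamma$ to a Poisson process by two local terms and a third term $T_3$. The term $T_3$ comes from their disagreement coupling and involves a connection probability in a Poisson process of intensity $\alpha$. When that process is subcritical, they obtain a rate $n^{-M}$ for the Matérn I thinning [LO, Theorem 10.1]. The exponent $M$ depends on the model and carries a factor $2^{-d}$.

The strongest later result that we know is due to Hirsch, Otto and Svane [HOS, Theorem 3.1]. It allows random stabilisation radii and repulsive pair potentials of infinite range. It requires exponential decay of the potential and exponentially small clusters in a dominating percolation model. Related lattice results, such as [ACRV], assume quantitative mixing. Göbel et al. [G+], building on [KKO], recently proved spatial mixing for repulsive potentials in a larger range of activities. We use their theorem in one application.

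### 1.2 The main theorem

Let $\mathbb X$ be a Borel space with a diffuse measure $\lambda$, exhausted by an increasing sequence of sets of finite measure. Subsets of these sets are called *bounded*. A configuration is a counting measure that is finite on bounded sets. We write $\omega_A$ for restriction and $\|\cdot\|$ for the total mass of the variation of a signed measure. A function of $\omega$ is *determined by $A$* if it depends only on $\omega_A$. All functions, relations and families of sets are jointly measurable.

Let $0\le\kappa\le\alpha$ satisfy $\kappa(x,\omega)\kappa(y,\omega+\delta_x)=\kappa(y,\omega)\kappa(x,\omega+\delta_y)$. Let $\xi$ be **any** Gibbs process for $\kappa$, that is,
$$\mathbb E\sum_{x\in\xi}f(x,\xi-\delta_x)=\mathbb E\int f(x,\xi)\kappa(x,\xi)\,\lambda(dx),\qquad f\ge0.\tag{GNZ}$$

Write $\Pi_L$ for a Poisson process with intensity measure $L$. If $L$ is random, this is a Cox process. Put $\nabla_xh(\mu)=h(\mu+\delta_x)-h(\mu)$ and
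$$\mathbf d(\Gamma,\Gamma')=\sup_{|\nabla h|\le1}|\mathbb Eh(\Gamma)-\mathbb Eh(\Gamma')|.$$
This dominates both total variation distance and the KR distance of [LO, HOS]. For integer-valued variables, $\mathbf d$ denotes the Wasserstein distance.

Let $g(x,\omega)\in\{0,1\}$ vanish for $x$ outside a bounded set $W$, and let $g(x,\cdot)$ be determined by a bounded set $S(x)\ni x$. We do not assume that $g$ is hereditary. Define
$$\Gamma=\sum_{x\in\xi}g(x,\xi-\delta_x)\delta_x,\qquad 
\ell(x,\omega)=\mathbb E\big[g(x,\xi)\kappa(x,\xi)\mid \xi_{S(x)^c}=\omega_{S(x)^c}\big].$$
The function $\ell$ is defined for every $\omega$ by the Gibbs kernel of Section 2. Put
$$\Lambda(\omega)=\ell(\cdot,\omega)\lambda,\quad \Lambda=\Lambda(\xi),\quad \rho(x)=\mathbb E\ell(x,\xi),\quad \nu=\rho\lambda=\mathbb E\Gamma,\quad N=\Gamma(\mathbb X),\quad m=\mathbb EN.$$

Call $\kappa$ *Markov* if $\kappa(x,\cdot)$ is determined by the neighbours of $x$ under some symmetric relation. In that case, choose:

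- sets $D(x)$, $x\in W$, containing $S(x)$ and all its neighbours, and contained in a common bounded set $W^+$;
- a symmetric set $\Delta\subset\mathbb X^2$, with sections $\Delta_x$, containing all pairs with $D(x)\cap D(y)\ne\emptyset$.

The local error terms are
$$b=\mathbb E\sum_{x\ne y\in\Gamma}\mathbf 1_\Delta(x,y),\qquad \pi=\sup_{x\in W}\nu(\Delta_x).$$
Here $b$ and $m\pi$ correspond to $T_2$ and $T_1$ in [LO]. The *susceptibility* is
$$\chi=\sup|\operatorname{Cov}(G(\xi),F(\xi))|,$$
where $0\le G\le1$ is determined by some $D(x)$, and $F$ is determined by $W^+$ with $|\nabla F|\le1$.

**Theorem 1.** *Let $\kappa$ be Markov, and let $K\ge1$ satisfy $\ell(x,\omega)\le K\rho(x)$ for all $x,\omega$. Then*
$$\mathbf d(\Gamma,\Pi_\Lambda)\le b+3Km\pi,\tag{1}$$
$$\mathbf d(\Gamma,\Pi_\nu)\le b+3Km\pi+K^2m\pi\chi,\tag{2}$$
$$\mathbf d(N,\mathrm{Po}(m))\le \operatorname{Var}N-m+4Km\pi.\tag{3}$$
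*Suppose that $g(x,\cdot)$ and $\kappa(x,\cdot)$ are determined by $R(x)$, and that $S(x)$ contains $R(x)$ and its neighbours. Then one may take*
$$K=\sup_{x\in W}\exp\{2\alpha\lambda(S(x)\setminus R(x))\}.\tag{4}$$

The bounds (1) and (3) contain no mixing coefficient. In the applications, $W$ has volume $n$, $m$ is bounded and $\pi\le n^{-1+o(1)}$. Also $K=n^{o(1)}$, because the exponent in (4) has surface order. The trivial bound on $\chi$ is $O(n)$. So, when $b\to0$, any polynomial saving on that trivial bound gives Poisson approximation.

### 1.3 Consequences in Euclidean space

Let $\mathbb X=\mathbb R^d\times\mathbb Y$ with $d\ge2$, and let $\lambda=\mathrm{Leb}\otimes\mathbb Q$ for a mark distribution $\mathbb Q$. We identify $A\subset\mathbb R^d$ with $A\times\mathbb Y$, and distances refer to locations. The window is $W_n=[0,n^{1/d}]^d$, and $\theta_x$ is translation by $-x$. We consider two classes of models.

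- **(FR)** $\kappa$ is bounded and translation invariant, $\kappa(x,\cdot)$ is determined by the ball $B(x,r)$, and $\bar\kappa:=\int\kappa((0,y),0)\,\mathbb Q(dy)>0$.
- **(PP)** There are no marks, and $\kappa(x,\omega)=z\prod_{y\in\omega}(1-\varphi(x-y))$. Here $z>0$, and $\varphi:\mathbb R^d\to[0,1]$ is even and integrable.

A thinning has *range* $u$ if $g(x,\cdot)$ is determined by $B(x,u)$. In class (FR) we always take $u\ge r$. For a thinning $\Gamma_n$ of range $u$ in $W_n$, we use $\Delta=\{|x-x'|\le10u\}$ and write $b_n,m_n,\nu_n,N_n$ for the quantities above.

A *rare sequence* is a sequence of translation-invariant thinnings with a common range, restricted to $W_n$, such that $\sup m_n<\infty$ and $b_n\to0$.

**Theorem 2 (exact criterion).** *Let $\xi$ be stationary and of class (FR).*

1. *If $\xi$ is ergodic, then $\mathbf d(N_n,\mathrm{Po}(m_n))\to0$ for every rare sequence.*
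2. *If $\xi$ is weakly mixing, then $\mathbf d(\Gamma_n,\Pi_{\nu_n})\to0$ for every rare sequence.*

*Both converses hold if randomised thinnings are allowed, that is, if the marks have an independent uniform $[0,1]$ component on which $\kappa$ does not depend.*

Thus Poisson limits for counts hold in every ergodic phase at every activity.

For growing ranges we use one of three hypotheses. Let $\alpha_c(r)$ be the critical intensity for percolation when Poisson points at distance at most $r$ are joined. Following [G+], let $z_{\rm spec}=1/\sup(-\hat\varphi)\in(0,\infty]$.

- **(H1)** Class (FR), with $\sup\kappa-\inf\kappa<\alpha_c(r)$.
- **(H2)** Class (PP), with $\varphi$ decaying exponentially and $z<z_{\rm spec}$.
- **(H3)** Class (FR), with $\xi$ stationary and $\kappa=z\kappa_1$, where $\kappa_1$ is increasing in the configuration. The activity $z$ lies outside a Lebesgue-null set depending only on $\kappa_1$, constructed in Section 6.

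For comparison, the percolation condition for range $r$ is $\sup\kappa<\alpha_c(r)$. For planar hard discs this means $z|B(0,r)|\lesssim4.51$, whereas (H2) allows values up to $7.55$ [G+]. If $\hat\varphi\ge0$, then (H2) allows every activity. Hypothesis (H3) covers the attractive area-interaction model at every interaction strength and almost every activity.

**Theorem 3.** *Let $\xi$ be of class (FR). Let $\Gamma_n$ have range $u_n$ with $u_n^{d-1}=o(\log n)$, and suppose $\nu_n(A)\le C|A|/n$ for all $A\subset\mathbb R^d$. Under any of (H1)–(H3),*
$$\mathbf d(\Gamma_n,\Pi_{\nu_n})\le b_n+n^{-1+o(1)}.$$
*For the models in (H3), and every $z$ outside a set of Hausdorff dimension zero, the bound $b_n+O(n^{-\varepsilon})$ holds with some $\varepsilon=\varepsilon(z)>0$.*

For the Matérn I thinning, fix $\tau>0$. As in [LO], let $u_n(x)$ be the largest radius for which $B_x=B(x,u_n(x))$ satisfies $\mathbb P(\xi(B_x)=0)=\tau/n$. Let $\Gamma_n$ consist of the points $x\in\xi$ in $W_n$ with no other point in $B_x$. Let $\Lambda_n$ be the measure $\Lambda$ for $S(x)=B_x$. Put
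$$\gamma_d=\frac{|B(e_1,1)\setminus B(0,1)|}{|B(0,1)|}.$$
Thus $\gamma_2\approx0.609$, $\gamma_3=11/16$, and $1/2<\gamma_d<1$.

**Theorem 4 (exact exponent).** *Let $\xi$ be any Gibbs process of class (FR) or (PP).*

1. *At every activity, $\mathbf d(\Gamma_n,\Pi_{\Lambda_n})=n^{-\gamma_d+o(1)}$.*
2. *Under any of (H1)–(H3), $\mathbf d(\Gamma_n,\Pi_{\nu_n})=n^{-\gamma_d+o(1)}$.*
3. *In class (PP), let $z<z_{\rm spec}$ and let $\xi$ be a local limit of finite-volume Gibbs processes with empty boundary conditions. Then $\mathbf d(\Gamma_n,\Pi_{\nu_n})\le n^{-1/2+o(1)}$, with no decay assumption on $\varphi$.*

*The same statements hold for the KR distance.*

Along the way we also sharpen the disagreement coupling itself for Markov intensities (Proposition 8).

**Scope.** Theorem 1 assumes the Markov property, called (Loc2) in [LO]. It does not cover the cluster-dependent intensities also allowed there, or the random stabilisation radii of [HOS]. For infinite-range potentials we treat only the Matérn thinning.

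## 2. Preliminaries

For $\mu=\sum_{i\le k}\delta_{x_i}$, put $w(\mu|\omega)=\prod_i\kappa(x_i,\omega+\sum_{j<i}\delta_{x_j})$. Then $w(\mu+\mu'|\omega)=w(\mu|\omega)w(\mu'|\omega+\mu)$. For bounded $A$, write
$$\int_A F(\mu)\,d\mu=\sum_{k\ge0}\frac1{k!}\int_{A^k}F\Big(\sum_i\delta_{x_i}\Big)\,d\lambda^k,$$
$$Z_A(\omega)=\int_Aw(\mu|\omega_{A^c})\,d\mu\in[1,e^{\alpha\lambda(A)}],\qquad P_{A,\omega}(d\mu)=\frac{w(\mu|\omega_{A^c})}{Z_A(\omega)}\,d\mu.$$
The DLR equations [LO, §2] say that $P_{A,\xi}$ is the law of $\xi_A$ given $\xi_{A^c}$. In particular, $\mathbb P(\xi(A)=0\mid\xi_{A^c})=1/Z_A(\xi)$. For $A'\subset A$, the product rule for $w$ gives
$$1\le Z_A(\omega)/Z_{A'}(\omega_{A^c})\le e^{\alpha\lambda(A\setminus A')}.\tag{5}$$

We use two results of [GK] on finite Gibbs processes.

- If $\kappa(x,\mu)\le\kappa'(x,\mu')$ whenever $\mu\le\mu'$, the first process is stochastically smaller than the second. In particular, $P_{A,\omega}$ is dominated by $\Pi_{\alpha\lambda}$.
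- If $\kappa$ is increasing, the process is *associated*: increasing square-integrable functions have nonnegative covariance.

## 3. Proof of Theorem 1

The first lemma needs no Markov property. Its interpolation is the generator form of Stein's method [BB]; see [DV] for other Cox approximations by that method. Here the target intensity is a function of $\xi$ itself.

**Lemma 5.** *For each $x$, let $\Gamma^x$ be a finite configuration and $\Lambda^x$ a finite measure, both functions of $\xi_{S(x)^c}$. Then*
$$\begin{aligned}\mathbf d(\Gamma,\Pi_\Lambda)\le{}&\mathbb E\int\big(\|\Gamma-\delta_x-\Gamma^x\|+\|\Lambda-\Lambda^x\|\big)\,\Gamma(dx)\\&+\mathbb E\int\big(\|\Gamma-\Gamma^x\|+\|\Lambda-\Lambda^x\|\big)\,\Lambda(dx).\end{aligned}\tag{6}$$
*Moreover, if $|\nabla h|\le1$, then*
$$\mathbb Eh(\Pi_\Lambda)-\mathbb Eh(\Pi_\nu)=\int_0^1\!\!\int\operatorname{Cov}\big(\ell(x,\xi),F_{x,t}(\xi)\big)\,\lambda(dx)\,dt,\tag{7}$$
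*where $|F_{x,t}|\le1$ and $|F_{x,t}(\omega)-F_{x,t}(\omega')|\le2t\|\Lambda(\omega)-\Lambda(\omega')\|$.*

*Proof.* For finite measures $L_t=(1-t)L_0+tL_1$, termwise differentiation of the Poisson series gives
$$\frac d{dt}\mathbb Eh(\Pi_{L_t})=\int\mathbb E\nabla_xh(\Pi_{L_t})\,(L_1-L_0)(dx).\tag{8}$$
This is justified by $|h(\mu)|\le|h(0)|+\mu(\mathbb X)$. We also have $|\nabla_xh(\mu)-\nabla_xh(\mu')|\le2\|\mu-\mu'\|$. Two Poisson processes can be coupled so that $\mathbb E\|\Pi_L-\Pi_{L'}\|\le\|L-L'\|$. Hence (7) follows from (8), with
$$F_{x,t}(\omega)=\mathbb E\nabla_xh\big(\Pi_{(1-t)\nu+t\Lambda(\omega)}\big).$$

For (6), let $t\circ\mu$ retain each point of $\mu$ independently with probability $t$. For deterministic $\mu$ and $L$, put
$$f(x,\mu,L)=\int_0^1\mathbb E\nabla_xh\big(t\circ\mu+\Pi_{(1-t)L}\big)\,dt,$$
with independent summands. Then $|f|\le1$, and the same couplings give
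$$|f(x,\mu,L)-f(x,\mu',L')|\le\|\mu-\mu'\|+\|L-L'\|.\tag{9}$$
Differentiating $\mathbb Eh(t\circ\mu+\Pi_{(1-t)L})$ and integrating over $t\in[0,1]$ yields
$$h(\mu)-\mathbb Eh(\Pi_L)=\int f(x,\mu-\delta_x,L)\,\mu(dx)-\int f(x,\mu,L)\,L(dx).\tag{10}$$

Let $H(x,\cdot)$ be determined by $S(x)^c$, and let $H$ be bounded or nonnegative. Since $x\in S(x)$, (GNZ) and conditioning on $\xi_{S(x)^c}$ give
$$\mathbb E\int H(x,\xi)\,\Gamma(dx)=\mathbb E\int H(x,\xi)\,\Lambda(dx).\tag{11}$$
Put $(\mu,L)=(\Gamma,\Lambda)$ in (10) and take expectations. Replace both integrands by $f(x,\Gamma^x,\Lambda^x)$. The resulting terms cancel by (11), and (9) bounds the cost of the replacement. ∎

**Lemma 6.** *Let $\kappa$ be Markov, let the bounded set $S$ contain $R$ and its neighbours, and put $a=\alpha\lambda(S\setminus R)$. Under $P_{S,\omega}$, the law of $\mu_R$ has a density in $[e^{-a},e^a]$ with respect to $P_{R,0}$.*

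*Proof.* For $\mu_1$ supported in $R$, we have $w(\mu_1|\omega_{S^c})=w(\mu_1|0)$. The density is therefore proportional to $Z_{S\setminus R}(\omega_{S^c}+\mu_1)\in[1,e^a]$. Its normalising constant lies in the same interval. ∎

*Proof of Theorem 1.* Apply Lemma 6 to the function $g(x,\cdot)\kappa(x,\cdot)$. This gives $\ell(x,\omega)\le e^{2a}\ell(x,\omega')$ for all $\omega,\omega'$. Averaging over $\omega'$ proves (4).

For (1), let $\Gamma^x$ and $\Lambda^x$ be the restrictions of $\Gamma$ and $\Lambda$ to $\Delta_x^c$. Both $g(y,\cdot)$ and $\ell(y,\cdot)$ are determined by $D(y)$, so these restrictions are functions of $\xi_{S(x)^c}$. The right side of (6) equals
$$b+2\,\mathbb E(\Gamma\otimes\Lambda)(\Delta)+\mathbb E(\Lambda\otimes\Lambda)(\Delta).$$
Since $\Lambda(\Delta_x)\le K\pi$, this is at most $b+3Km\pi$.

For (2), adding a point $v$ changes $\ell(y,\cdot)$ only if $v\in D(y)$. If $y_0$ is one such $y$, then all of them lie in $\Delta_{y_0}$. Hence $\|\Lambda(\omega+\delta_v)-\Lambda(\omega)\|\le K\pi$, and so $|\nabla F_{x,t}|\le2tK\pi$. The covariance in (7) is therefore at most $K\rho(x)\cdot2tK\pi\chi$ in absolute value. Integrating gives $\mathbf d(\Pi_\Lambda,\Pi_\nu)\le K^2m\pi\chi$.

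For (3), let $h$ be 1-Lipschitz on the integers. Then $s\mapsto\mathbb Eh(\mathrm{Po}(s))$ has second derivative bounded by $2$. Taylor's formula and (1) give
$$\mathbf d(N,\mathrm{Po}(m))\le b+3Km\pi+\operatorname{Var}\Lambda(\mathbb X).\tag{12}$$
Two applications of (11) give
$$\mathbb E(\Lambda\otimes\Lambda)(\Delta^c)=\mathbb E(\Gamma\otimes\Gamma)(\Delta^c)=\mathbb EN(N-1)-b.$$
Thus $\operatorname{Var}\Lambda(\mathbb X)\le\operatorname{Var}N-m-b+Km\pi$, and (3) follows. ∎

Bounds of the form (3) are classical for positively related indicators [BHJ]. Here the Markov property replaces that assumption.

## 4. Proof of Theorem 2

Recall that weak mixing means that the translations have no nonconstant eigenfunction. Equivalently, for all $G,G'\in L^2$,
$$n^{-2}\iint_{W_n^2}|\operatorname{Cov}(G(\theta_x\xi),G'(\theta_{x'}\xi))|\,dx\,dx'\to0.\tag{13}$$

**Compactness.** Let $u$ be the common range. Take $R(x)$, $S(x)$, $D(x)$ to be the balls about $x$ of radii $u$, $u+3r$, $u+4r$. Then $K$ is constant and $\pi=O(1/n)$. By translation invariance, for $x\in W_n$ and a mark $y$,
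$$\ell_n((x,y),\xi)=\rho_n(y)\big(1+G_{n,y}(\theta_x\xi)\big).$$
Here $\mathbb EG_{n,y}=0$, $|G_{n,y}|\le K$ and $n\int\rho_n\,d\mathbb Q=m_n$. We put $G_{n,y}=0$ if $\rho_n(y)=0$.

The family $\mathcal G=\{G_{n,y}\}$ is relatively compact in $L^2$. To see this, first condition $g_n\kappa/\rho_n(y)$ on the exterior of $B(0,u+r)$. By Lemma 6, this gives a uniformly bounded family of functions determined by $B(0,u+2r)$. Conditioning these on the exterior of $B(0,u+3r)$ gives $1+G_{n,y}$. By Lemma 6 again, this second conditioning has a bounded kernel with respect to the law of $\xi_{B(0,u+2r)}$. It is therefore a Hilbert–Schmidt operator, and so compact.

**Part 1.** Minkowski's inequality gives
$$\big(\operatorname{Var}\Lambda(\mathbb X)\big)^{1/2}\le m_n\sup_{G\in\mathcal G}\Big\|n^{-1}\int_{W_n}G(\theta_x\xi)\,dx\Big\|_2.$$
The mean ergodic theorem holds uniformly on compact subsets of $L^2$, so the right side tends to zero. Now apply (12).

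**Part 2.** Given $\xi$, the density of $\Pi_\Lambda$ with respect to $\Pi_{\nu_n}$ is
$$\mathcal L_\xi(\mu)=e^{m_n-\Lambda(\mathbb X)}\prod_{(x,y)\in\mu}\big(1+G_{n,y}(\theta_x\xi)\big).$$
The unconditional density $\mathcal L$ is the average of $\mathcal L_\xi$ over $\xi$. Let $\xi'$ be an independent copy of $\xi$. The Poisson generating functional gives
$$\mathbb E\mathcal L(\Pi_{\nu_n})^2=\mathbb Ee^{J_n},\qquad J_n=\int G_{n,y}(\theta_x\xi)\,G_{n,y}(\theta_x\xi')\,\nu_n(d(x,y)).$$
We have $\mathbb EJ_n=0$ and $|J_n|\le K^2m_n$. Moreover,
$$\mathbb EJ_n^2=\iint\operatorname{Cov}\big(G_{n,y}(\theta_x\xi),G_{n,y'}(\theta_{x'}\xi)\big)^2\,d\nu_n\,d\nu_n\to0,$$
because the covariances are bounded and (13) is uniform over $\mathcal G\times\mathcal G$. Hence $\mathbb Ee^{J_n}\to1$. We may assume $h(0)=0$, so that $|h(\mu)|\le\mu(\mathbb X)$. By Cauchy–Schwarz,
$$\mathbf d(\Pi_\Lambda,\Pi_{\nu_n})^2\le(m_n+m_n^2)\big(\mathbb Ee^{J_n}-1\big)\to0.$$
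Now apply (1).

**The converses.** Let $A$ be an event determined by $B(0,u)$, where $u\ge r$. Keep a point at $x$ if its uniform mark is at most $1/n$ and the remaining configuration, translated by $-x$, lies in $A$. Put
$$\bar\kappa(\omega)=\int\kappa((0,y),\omega)\,\mathbb Q(dy),\qquad H(\omega)=\mathbf 1_A(\omega)\bar\kappa(\omega).$$
By (GNZ), $m_n=\mathbb EH$, and the $j$-point density of the retained locations is at most $(\alpha/n)^j$. So this is a rare sequence, and every moment of $N_n$ is bounded in $n$. For $|x-x'|>u$, the two-point density is $n^{-2}\mathbb E[H(\theta_x\xi)H(\theta_{x'}\xi)]$.

For $k\in\mathbb R^d$, consider the statistic $\sum_{x\ne x'\in\mu}e^{ik\cdot(x-x')}$. It is uniformly integrable under both $\Gamma_n$ and $\Pi_{\nu_n}$. The difference of its two expectations is
$$\mathbb E\Big|n^{-1}\int_{W_n}e^{ik\cdot x}\big(H(\theta_x\xi)-\mathbb EH\big)\,dx\Big|^2+O(1/n).\tag{14}$$
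The conclusion of part 2 therefore forces (14) to tend to zero for every $k$. The conclusion of part 1 forces this for $k=0$.

Fix such a $k$, and let $\psi\in L^2$ have mean zero and satisfy $\psi\circ\theta_x=e^{-ik\cdot x}\psi$. The inner product of $\psi$ with the average in (14) does not depend on $n$. Hence $\mathbb E[H\bar\psi]=0$. Since $A$ was an arbitrary local event, $\bar\kappa(\xi)\psi(\xi)=0$ almost surely. By stationarity, almost surely $\bar\kappa(\theta_x\xi)\psi(\xi)=0$ for all $x\in\mathbb Z^d$.

Given its exterior, each ball $B(x,r)$ is empty with probability at least $e^{-\alpha|B(0,r)|}$. So almost surely one of these balls is empty, and there $\bar\kappa(\theta_x\xi)=\bar\kappa>0$. Thus $\psi=0$. For $k=0$ this proves ergodicity, and for all $k$ it proves weak mixing. ∎

## 5. Partition functions

Let $\mathcal A_L$ be the family of unions of at most two balls or cubes, each of diameter at most $L$. We take $L\ge1$.

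In class (PP), put $\varphi_A(y)=\int_A\varphi(x-y)\,dx$. For $y\notin A$, the ratio $Z_A(\omega+\delta_y)/Z_A(\omega)$ is the mean of $\prod_{x\in\mu}(1-\varphi(x-y))$ under $P_{A,\omega}$. Poisson domination gives
$$e^{-z\varphi_A(y)}\le Z_A(\omega+\delta_y)/Z_A(\omega)\le1.\tag{15}$$
Both $\kappa$ and $Z_A$ are continuous along the restrictions $\omega_{B(0,j)}\uparrow\omega$. Iterating (15) therefore gives, for all $\omega\le\xi$,
$$1\le \frac{Z_A(0)}{Z_A(\omega)}\le M_A:=\exp\Big(z\sum_{y\in\xi,\ y\notin A}\varphi_A(y)\Big).\tag{16}$$
Since $\varphi_A\le\int\varphi$, Poisson domination gives, for each fixed $s>0$,
$$\log\mathbb EM_A^s\le C_s\int_{A^c}\varphi_A=C_s\int\varphi(v)\,|A\setminus(A+v)|\,dv=o(L^d).\tag{17}$$
The last estimate is uniform on $\mathcal A_L$, because $|A\setminus(A+v)|\le CL^d\min(1,|v|/L)$.

**Lemma 7.** *In both classes there is $p>0$, depending only on the model, such that uniformly on $\mathcal A_L$,*
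$$\log\mathbb P(\xi(A)=0)=-p|A|+o(L^d).$$
*In class (FR), there is $C=C(d,r,\alpha)$ such that, for all $A\in\mathcal A_L$ and all $\omega$,*
$$|\log Z_A(\omega)-\log Z_A(0)|\le CL^{d-1},\qquad \big|\log Z_A(0)-p|A|\big|\le CL^{d-1/2}.\tag{18}$$

*Proof.* The first bound in (18) follows from (5), on removing the points of $A$ within distance $r$ of $A^c$.

The rest is the classical tiling argument. Let $Q$ be a cube of side $j\ge1$ and put $a_j=j^{-d}\log Z_Q(0)$. We claim that every finite union $A'$ of grid cubes of side $j$ satisfies
$$\big|\log Z_{A'}(0)-a_j|A'|\big|\le\varepsilon_j|A'|,\qquad\text{where }\varepsilon_j\to0.$$
In class (FR), remove a layer of width $r$ from each cube. The partition function then factorises, and (5) gives the claim with $\varepsilon_j=C/j$. In class (PP), for $E$ disjoint from $Q$ we have $Z_{E\cup Q}(0)=Z_E(0)\int Z_Q(\mu)\,P_{E,0}(d\mu)$. By (15) and Jensen's inequality,
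$$\exp\Big(-z^2\int_{Q^c}\varphi_Q\Big)\le\frac{Z_{E\cup Q}(0)}{Z_E(0)Z_Q(0)}\le1.$$
Adding the cubes one at a time gives the claim with $\varepsilon_j=z^2j^{-d}\int_{Q^c}\varphi_Q$.

For $j\le L$, the grid cubes contained in $A\in\mathcal A_L$ miss a volume of at most $CjL^{d-1}$. By (5),
$$\big|\log Z_A(0)-a_j|A|\big|\le C(\varepsilon_j+j/L)L^d.$$
Taking $A$ to be a large cube shows that $a_j$ converges to some $p$, with $|a_j-p|\le C\varepsilon_j$. Now take $j=\sqrt L$. This proves the second bound in (18), and $\log Z_A(0)=p|A|+o(L^d)$ in both classes. The estimate for $\mathbb P(\xi(A)=0)=\mathbb E[1/Z_A(\xi)]$ follows from (18), or from (16) and (17).

To see that $p>0$, replace $\kappa$ by $t\kappa$ with $0<t\le1$. By (GNZ), $\frac d{dt}\log Z_A(0)=\int_A\mathbb E_t\kappa(x,\mu)\,\lambda(dx)$, where $\mathbb E_t$ refers to the finite-volume process. By Poisson domination, this is at least $\bar\kappa e^{-\alpha|B(0,r)|}|A|$ in class (FR), and at least $ze^{-z\int\varphi}|A|$ in class (PP). Integrate over $t$. ∎

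## 6. Proof of Theorem 3

Take $R(x)$, $S(x)$, $D(x)$ to be the balls of radii $u_n$, $u_n+r$, $u_n+2r$, and let $W^+$ be a cube of volume $O(n)$. Then $K=n^{o(1)}$ by (4), and (2) gives
$$\mathbf d(\Gamma_n,\Pi_{\nu_n})\le b_n+n^{-1+o(1)}(1+\chi).\tag{19}$$
It remains to bound $\chi$.

### 6.1 A sharper disagreement coupling

In [LO, Theorem 6.3], disagreements are connected to the boundary through points of either process, and these points are dominated at intensity $\alpha$. For Markov intensities the paths can be made to consist of disagreements only, as in the lattice construction of [BM].

**Proposition 8.** *In the general setting, let $\kappa$ be Markov with $\beta\le\kappa\le\alpha$. Let $V$ be bounded, and let $\omega,\omega'$ be configurations on $V^c$. There is a coupling of $\zeta\sim P_{V,\omega}$, $\zeta'\sim P_{V,\omega'}$ and a Poisson process $\eta$ with intensity $(\alpha-\beta)\lambda_V$ such that $|\zeta-\zeta'|\le\eta$. Moreover, each point of $|\zeta-\zeta'|$ is connected to $|\omega-\omega'|$ through points of $|\zeta-\zeta'|$.*

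*Proof.* By [LO, Theorem 5.1], $P_{V,\omega}$ can be sampled as follows. Scan a Poisson process of intensity $\lambda\otimes\mathrm{Leb}$ on $V\times[0,\alpha]$, in a fixed Borel order on $V$. Let $\sigma$ be $\omega$ plus the points accepted so far. Accept $(x,t)$ if
$$t\le\kappa(x,\sigma)\frac{Z_{V_{>x}}(\sigma+\delta_x)}{Z_{V_{>x}}(\sigma)}=\int\kappa(x,\sigma+\mu)\,P_{V_{>x},\sigma}(d\mu).$$
The equality follows from the product rule for $w$. The threshold lies in $[\beta,\alpha]$. So two samples made from the same Poisson process can disagree only at points with $t\in(\beta,\alpha]$.

Proceed in rounds. Let $Y$ be the set of points of $V$ that neighbour a point of $|\omega-\omega'|$.

- If $\lambda(Y)=0$, the two Gibbs laws on $V$ coincide. Sample them identically, sample $\eta$ on $V$, and stop.
- Otherwise, sample both laws from one fresh Poisson process and retain only their restrictions to $Y$. Let $\eta_Y$ consist of the locations in $Y$ with $t\in(\beta,\alpha]$. Add the retained configurations to $\omega$ and $\omega'$, replace $V$ by $V\setminus Y$, and repeat.

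Suppose that after $k$ rounds we complete the three configurations using the current Gibbs kernels and the Poisson law. By the DLR equations and induction, their three marginal laws do not depend on $k$. A round with $\eta(Y)=0$ creates no disagreement, so the next round is the last. The probability of more than $k+1$ rounds is therefore at most the probability that a fixed Poisson variable is at least $k$. So the procedure stops almost surely and has the required marginals. Each new disagreement neighbours an earlier one. ∎

### 6.2 Hypotheses (H1) and (H2)

We show that either hypothesis gives
$$\mathbb E\big|\mathbb E[G\mid\xi_{B(x,3L)^c}]-\mathbb EG\big|\le Ce^{-cL}\tag{20}$$
for all $x$, all $L\ge1$, and all $0\le G\le1$ determined by $B(x,L)$. Put $V=B(x,3L)$.

Under (H1), apply Proposition 8 in $V$. A disagreement in $B(x,L)$ requires a path from $B(x,L)$ to within distance $r$ of $V^c$, with steps at most $r$, in a Poisson process of intensity below $\alpha_c(r)$. At such intensities, the diameter of the cluster of an added point has an exponential tail [Z]. The Mecke formula now gives (20).

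Under (H2), we use [G+, Theorem 1.7]. It states that for exponentially decaying $\varphi$ and $z<z_{\rm spec}$, there are $C,c>0$ with the following property. Take two Gibbs laws on a bounded set, with activity functions $z_1,z_2\le z$. Then their restrictions to $A$ differ in total variation by at most
$$C|A|\exp\{-c\operatorname{dist}(A,\operatorname{supp}(z_1-z_2))\}.$$

Given $\xi_{V^c}$, the activity in $V$ is $z_1(y)=\kappa(y,\xi_{V^c})$. Let $z_2$ equal $z$ on $B(x,2L)$ and $z_1$ elsewhere. The law for $z_1$ is the law for $z_2$ reweighted by $\prod_{y\in\mu\cap B(x,2L)}z_1(y)/z\in[0,1]$. Their total variation distance is thus at most $\int_{B(x,2L)}(z-z_1)$. The mean of this integral is at most $z^2|B(0,2L)|\int_{|v|\ge L}\varphi$. The quoted theorem compares $z_2$ with the constant activity $z$ on $A=B(x,L)$. So the conditional law on $B(x,L)$ is exponentially close in mean to a deterministic law, which proves (20).

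Now let $G,F$ be as in the definition of $\chi$, with $F(0)=0$. Put $L=\log^2n$ and $F'=F(\xi_{V^c})$. Then $|F-F'|\le\xi(V)$ and $|F'|\le\xi(W^+)$. By (20) and Cauchy–Schwarz,
$$|\operatorname{Cov}(G,F)|\le\mathbb E\xi(V)+Ce^{-cL/2}\|\xi(W^+)\|_2=n^{o(1)}.$$

### 6.3 Attractive models

Let $\kappa=z\kappa_1$ be increasing. By [GK], the laws $P_{V,0}$ increase with $V$ and are Poisson dominated. They therefore converge in total variation on bounded sets to a law $P_z^-$. This law does not depend on the exhaustion, so it is stationary. Since the range is finite, it satisfies (GNZ). It is associated, and every Gibbs law dominates it.

**Reduction to $P_z^-$.** We use the convexity argument of [LM]. Let $f(s)$ be the constant $p$ of Lemma 7 at activity $z=e^s$. It is convex, as a limit of convex functions. For a cube $V$ of side $L$ and $|t|\le1$, the DLR equations and (18) give
$$\log\mathbb Ee^{t\xi(V)}\le L^d\big(f(s+t)-f(s)\big)+CL^{d-1/2}.\tag{21}$$
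If $f'(s)$ exists, Jensen's inequality and $L\to\infty$ show that every stationary Gibbs process has intensity $f'(s)$. Such a process dominates $P_z^-$ and has the same intensity, so its law is $P_z^-$.

**A covariance bound.** Under $P_z^-$, put $Q=[0,1)^d$ and
$$\sigma_L(z)=\sum_{k\in\mathbb Z^d,\ |k|_\infty\le L}\operatorname{Cov}(\xi(Q),\xi(Q+k)).$$
All summands are nonnegative. For $F,G$ as in the definition of $\chi$, the functions $\xi(W^+)\pm F$ and $\xi(D(x))\pm G$ are increasing. Add the nonnegative covariances for the two choices of equal signs, and then for the two choices of opposite signs. This gives Newman's inequality [N]:
$$|\operatorname{Cov}(G,F)|\le\operatorname{Cov}\big(\xi(D(x)),\xi(W^+)\big).$$
Covering both sets by unit cubes, we obtain
$$\chi\le n^{o(1)}\sigma_L(z)\quad\text{for an integer }L=O(n^{1/d}).\tag{22}$$

**Almost every activity.** Under $P_{V,0}$ we have $z\frac d{dz}\mathbb E\xi(Q)=\operatorname{Cov}(\xi(Q),\xi(V))$. For $Q\subset A\subset V$, association therefore gives
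$$\int_0^{z_0}\operatorname{Cov}_{V,z}(\xi(Q),\xi(A))\,\frac{dz}z\le z_0\sup\kappa_1.$$
Let $V\uparrow\mathbb R^d$ and use Fatou's lemma. Then let $A\uparrow\mathbb R^d$. We get $\int_0^{z_0}\sigma_\infty(z)\,dz/z<\infty$ for every $z_0$.

The null set in (H3) consists of those $z$ for which $\sigma_\infty(z)=\infty$ or $f'(\log z)$ does not exist. Outside it, (22) gives $\chi\le n^{o(1)}$.

**Outside a set of dimension zero.** Regard $f''$ as a Radon measure. Let $E$ be the set of $s$ such that
$$\limsup_{t\downarrow0}t^{-a}f''([s-t,s+t])=\infty\quad\text{for every }a>0.$$
By the Vitali covering lemma, $E$ has zero $a$-dimensional Hausdorff measure for each $a>0$. So $e^E$ has dimension zero.

For $s\notin E$, the derivative $f'(s)$ exists. Moreover, for some $a>0$ and all $|t|\le1$,
$$|f(s+t)-f(s)-tf'(s)|\le C|t|^{1+a}.$$
Use (21) at $\pm t$, with $t=L^{-1/(2+2a)}$. This gives
$$\mathbb E\exp\big(t|\xi(V)-f'(s)L^d|\big)\le2\exp(CL^{d-1/2}).$$
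Integrating the resulting tail bound gives $\operatorname{Var}\xi(V)\le CL^{2d-1}/t^2=CL^{2d-a/(1+a)}$. By association and stationarity, $L^d\sigma_L\le\operatorname{Var}\xi([0,3L)^d)$. Thus (22) gives $\chi=O(n^{1-\varepsilon})$ for some $\varepsilon>0$.

Inserting the bounds of Sections 6.2 and 6.3 into (19) proves Theorem 3. ∎

## 7. Proof of Theorem 4

### 7.1 Close pairs

Since $\mathbb P(\xi(A)=0)\ge e^{-\alpha|A|}$, the radii $u_n(x)$ tend to infinity uniformly. Lemma 7 then gives $p|B_x|=(1+o(1))\log n$ uniformly in $x$. Put $u=\sup_xu_n(x)$. Then $u_n(x)=(1+o(1))u$ and $u^d=O(\log n)$. Also $\rho\le\alpha\tau/n$, and
$$\ell(x,\omega)=\kappa(x,\omega_{B_x^c})/Z_{B_x}(\omega),\qquad x\in W_n.\tag{23}$$

The two-point density of the locations of $\Gamma_n$ vanishes if $|x-x'|\le\max(u_n(x),u_n(x'))$. Otherwise, by (GNZ), it equals
$$(1+o(1))\,\bar\kappa^2\,(1-\varphi(x-x'))\,\mathbb P(\xi(B_x\cup B_{x'})=0).\tag{24}$$
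In class (FR), read $\varphi=0$; the formula is then exact for large $n$. In class (PP), read $\bar\kappa=z$. There, (GNZ) shows that, given the void event, the mean of $\sum_{y\in\xi}(\varphi(x-y)+\varphi(x'-y))$ is at most $2z\int_{|v|>u/2}\varphi=o(1)$. This justifies (24).

For these pairs, $p|B_x\cup B_{x'}|\ge(1+\gamma_d-o(1))\log n$. Asymptotic equality holds when $u<|x-x'|\le u+1$, and the integral of $\varphi$ over that shell tends to zero. Apply Lemma 7 and integrate over $\Delta\cap W_n^2$, whose volume is $n^{1+o(1)}$. We obtain
$$b_n=n^{-\gamma_d+o(1)}.\tag{25}$$

### 7.2 Upper bounds in class (FR)

By (18) and (23), we have $\ell\le K\rho$ with $K=\exp(Cu^{d-1})=n^{o(1)}$. So (1) and (25) give the upper bound in part 1. Theorem 3 and (25) give the upper bound in part 2.

### 7.3 Upper bounds in class (PP)

By (16), $1/Z_{B_x}(0)\le\mathbb P(\xi(B_x)=0)=\tau/n$. So (16), (17) and (23) give, for all $\omega\le\xi$ and every fixed $s$,
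$$\ell(x,\omega)\le\ell^*(x):=z\tau M_{B_x}/n,\qquad \sup_x\|\ell^*(x)\|_s\le n^{-1+o(1)}.\tag{26}$$
By (15), $|\nabla_y\ell(x,\omega)|\le\ell(x,\omega)k(x-y)$, where
$$k(v)=\varphi(v)+C\varphi_{B(0,u)}(v)+\mathbf 1\{|v|\le10u\}.$$
The function $k$ is uniformly bounded and $\int k=O(\log n)$. Put
$$T(y)=\int_{W_n}\ell^*(x)k(x-y)\,dx,\qquad \bar T=\sup_yT(y).$$
Then
$$\Lambda(\Delta_y)\le T(y),\qquad \|\Lambda(\omega+\delta_y)-\Lambda(\omega)\|\le T(y)\quad\text{for }\omega\le\xi.\tag{27}$$
Hölder's inequality gives $\bar T\le C(\log n)\big(\int_{W_n}(\ell^*)^s\big)^{1/s}$. Hence $\|\bar T\|_s\le n^{-1+1/s+o(1)}$. As $s$ is arbitrary and the norms increase with $s$, it follows that $\|\bar T\|_s\le n^{-1+o(1)}$ for every fixed $s$.

**Part 1.** In (6), take $\Gamma^x=\Gamma_{\Delta_x^c}$ and $\Lambda^x=\Lambda(\xi_{B_x^c})$. By (27), $\|\Lambda-\Lambda^x\|\le\bar T\xi(B_x)$. Also $\xi(B_x)=1$ for $x\in\Gamma_n$. Therefore
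$$\mathbf d(\Gamma_n,\Pi_{\Lambda_n})\le b_n+2\,\mathbb E[\bar TN_n]+\int_{W_n}\mathbb E\big[\bar T\xi(B_x)\ell^*(x)\big]\,dx.$$
The integral is at most $n^{-1+o(1)}$ by Hölder's inequality. For each $\varepsilon>0$, the probability that $\bar T>n^{-1+\varepsilon}$ decays faster than every power of $n$. Since $N_n\le\xi(W_n)$ and $\mathbb EN_n\le z\tau$, we get $\mathbb E[\bar TN_n]\le n^{-1+o(1)}$. Now use (25).

**Part 2.** Assume (H2), and put $L=\log^2n$. We bound the covariance in (7) in three steps.

- Replace $F_{x,t}(\xi)$ by $F_{x,t}(\xi_{B(x,3L)^c})$. By (26) and (27), the cost is at most $2\|\ell^*(x)\|_2\,\|\bar T\xi(B(x,3L))\|_2\le n^{-2+o(1)}$.
- Replace $\ell(x,\xi)$ by $\ell(x,\xi_{B(x,L)})$. Since $\ell\le z$ and $\varphi$ decays exponentially, the cost is at most $2z^2\int_{|v|>L}k=O(n^{-2})$.
- The remaining covariance is $O(e^{-cL})$ by (20).

Integrating over $W_n$ gives $\mathbf d(\Pi_{\Lambda_n},\Pi_{\nu_n})\le n^{-1+o(1)}$. Combine this with part 1.

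**Part 3.** For $z<z_{\rm spec}$, the spectral gap theorem of [KKO] (see also [G+]) gives a constant $C$, independent of the bounded set $V$, such that under $P_{V,0}$
$$\operatorname{Var}F\le C\,\mathbb E\int_V\kappa(y,\mu)(\nabla_yF(\mu))^2\,dy.$$
Local convergence means convergence of the expectations of bounded functions determined by bounded sets. Gibbs processes that are such limits exist by [J, Appendix B]. For such functions $F$, the limit satisfies $\operatorname{Var}F(\xi)\le Cz\,\mathbb E\int(\nabla_yF(\xi))^2dy$.

Apply this to $\omega\mapsto F_{x,t}(\omega_{B(0,j)})$ and let $j\to\infty$. By dominated convergence, $\|\Lambda(\xi_{B(0,j)})-\Lambda(\xi)\|\to0$. So (27), Young's inequality and (26) give
$$\operatorname{Var}F_{x,t}(\xi)\le4Cz\,\mathbb E\int T(y)^2\,dy\le4Cz\Big(\int k\Big)^2\int_{W_n}\mathbb E\ell^*(x')^2\,dx'\le n^{-1+o(1)}.$$
Cauchy–Schwarz in (7) now gives $\mathbf d(\Pi_{\Lambda_n},\Pi_{\nu_n})\le n^{-1/2+o(1)}$. Combine this with part 1 and $\gamma_d>1/2$.

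### 7.4 Lower bounds

Join two points of a configuration $\mu$ if their distance is at most $10u$. Let $h(\mu)$ be the size of a maximum matching in this graph. Adding a point increases $h$ by $0$ or $1$. Hence $|h(\mu)-h(\mu')|\le\sup_A|\mu(A)-\mu'(A)|$, so $h$ is admissible both for $\mathbf d$ and for the KR distance.

The points of $\Gamma_n$ are more than $u/2$ apart. Its graph therefore has degree bounded in terms of $d$ alone. A greedy matching gives $\mathbb Eh(\Gamma_n)\ge c_db_n$.

For $\Pi_{\nu_n}$ and $\Pi_{\Lambda_n}$, the two-point density is at most $n^{-2+o(1)}$. This follows from $\rho\le\alpha\tau/n$, together with $\ell\le K\rho$ in class (FR) and (26) in class (PP). So the expected number of edges, and hence the mean of $h$, is at most $n^{-1+o(1)}$. Since $\gamma_d<1$, (25) shows that both distances are at least $n^{-\gamma_d+o(1)}$. ∎

## References

[ACRV] M. Abadi, J.-R. Chazottes, F. Redig, E. Verbitskiy, *Exponential distribution for the occurrence of rare patterns in Gibbsian random fields*, Comm. Math. Phys. 246 (2004).

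[BB] A. D. Barbour, T. C. Brown, *Stein's method and point process approximation*, Stochastic Process. Appl. 43 (1992).

[BHJ] A. D. Barbour, L. Holst, S. Janson, *Poisson Approximation*, Oxford, 1992.

[BM] J. van den Berg, C. Maes, *Disagreement percolation in the study of Markov fields*, Ann. Probab. 22 (1994).

[DV] L. Decreusefond, A. Vasseur, *Stein's method and Papangelou intensity for Poisson or Cox process approximation*, arXiv:1807.02453.

[G+] A. Göbel, M. Jenssen, M. Michelen, M. Pappik, W. Perkins, L. Schiller, *Uniqueness, analyticity and mixing for Gibbs point processes via spectral gaps*, arXiv:2606.28009.

[GK] H.-O. Georgii, T. Küneth, *Stochastic comparison of point random fields*, J. Appl. Probab. 34 (1997).

[HOS] C. Hirsch, M. Otto, A. M. Svane, *Normal and Poisson approximation for Gibbs point processes with pair potentials*, arXiv:2601.18695.

[J] S. Jansen, *Cluster expansions for Gibbs point processes*, Adv. Appl. Probab. 51 (2019).

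[KKO] Y. Kondratiev, T. Kuna, N. Ohlerich, *Spectral gap for Glauber type dynamics for a special class of potentials*, Electron. J. Probab. 18 (2013).

[LM] J. L. Lebowitz, A. Martin-Löf, *On the uniqueness of the equilibrium state for Ising spin systems*, Comm. Math. Phys. 25 (1972).

[LO] G. Last, M. Otto, *Disagreement coupling of Gibbs processes with an application to Poisson approximation*, Ann. Appl. Probab. 33 (2023); arXiv:2104.00737.

[N] C. M. Newman, *Normal fluctuations and the FKG inequalities*, Comm. Math. Phys. 74 (1980).

[Z] S. Ziesche, *Sharpness of the phase transition and lower bounds for the critical intensity in continuum percolation on $\mathbb R^d$*, Ann. Inst. H. Poincaré Probab. Statist. 54 (2018).
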